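\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=31mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Tight Spherical $5$-Designs without Gauss Sums]
{Nonexistence Conditions for Tight Spherical $5$-Designs without Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of Xu's two nonexistence theorems for tight spherical $5$-designs in dimension $(2m+1)^2-2$, under their original hypotheses. The main step is a Gram--Schmidt computation: if $m$ is even and $64\nmid m(m+1)$, then the determinant of the lattice generated by the design is a power of $4$ times an integer congruent to $3$ modulo $4$. The first theorem follows by taking a prime factor of that integer. The second needs one more congruence, which we read off from a diagonal quadratic form. No discriminant groups, Gauss sums or reciprocity laws are used.
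\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
\subsection{Tight spherical \texorpdfstring{$5$}{5}-designs}
A \emph{spherical $t$-design} is a finite nonempty subset $D$ of the unit sphere in $\R^n$ on which each polynomial of degree at most $t$ has the same mean as on the whole sphere. By Delsarte, Goethals, and Seidel \cite{DGS}, a $5$-design has at least $n(n+1)$ points, and it is \emph{tight} when it has exactly this many. A tight $5$-design satisfies $D=-D$, and any two of its points that are neither equal nor opposite have inner product $\pm1/\sqrt{n+2}$ \cite[Theorem~5.12]{DGS}. This is the only result that our proofs take from the literature.

If $n>3$, such a design can exist only when $n=(2m+1)^2-2$ for a positive integer $m$; see \cite{BD,BMV}. Examples are known only for $m=1,2$. Bannai, Munemasa, and Venkov \cite{BMV} used the lattice generated by the design to rule out infinitely many $m$, including $3$ and $4$. Nebe and Venkov \cite[Theorem~4.6]{NV} ruled out all even $m\not\equiv2\pmod3$ for which $m(m+1)$ is divisible neither by $8$ nor by the square of an odd prime. Xu \cite{Xu} recently weakened both divisibility assumptions, and Djaljapayan, Liao, and Yu \cite{DLY} have applied Xu's results to bound the number of equiangular lines.

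The proofs in \cite{NV,Xu} pass to an auxiliary even lattice and decompose its discriminant group into Sylow subgroups. The Gauss sums of these subgroups are then compared with the dimension by means of the Milgram--Braun formula.

\subsection{Our contributions}
We give simpler proofs of the following two results, which are Theorems~1.1 and~1.2 of \cite{Xu}.

\begin{theorem}[Xu]\label{thm:main}
Suppose that $m>0$ is even and $m\equiv1\pmod3$. Assume that $64\nmid m(m+1)$, and that $p^2\nmid m(m+1)$ for all primes $p\geq7$ congruent to $3$ modulo $4$. Then tight spherical $5$-designs do not exist in dimension $(2m+1)^2-2$.
\end{theorem}

\begin{theorem}[Xu]\label{thm:second}
Suppose that $m>0$ is even and $m\equiv0\pmod3$. Assume that $64\nmid m(m+1)$, that $9\nmid m(m+1)$, and that $p^2\nmid m(m+1)$ for all primes $p\geq5$ not congruent to $1$ modulo $12$. Then tight spherical $5$-designs do not exist in dimension $(2m+1)^2-2$.
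\end{theorem}

We work only with the lattice $\Lambda$ generated by the design. The new observation is that, at the prime $2$, the orthogonal complement of a design vector in $\Lambda$ has no orthogonal summand of rank one. It is therefore a sum of an odd number of planes, each with determinant $4^e(4ac-b^2)$ and $b$ odd. This gives the odd part of $\det\Lambda$ modulo $4$ (Lemma~\ref{lem:two}), and Theorem~\ref{thm:main} follows at once. The observation replaces the auxiliary even lattice, its discriminant group, the Gauss sums and the Milgram--Braun formula.

For Theorem~\ref{thm:second} we keep Xu's idea of finding $(\det\Lambda)/3$ modulo $3$ from the squared inner products of the design vectors \cite[Lemmas~5.5 and~5.6]{Xu}. We carry it out with a single identity between diagonal quadratic forms, in the manner of Bruck and Ryser \cite{BR}. This removes the change-of-basis matrix on the symmetric square, the valuation of its determinant, and the estimates of its rank modulo $3$.

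The other ingredients are known, and we prove them in the form we need. Lemmas~\ref{lem:split} and~\ref{lem:residue} are classical. Lemma~\ref{lem:moments}\,(i),(ii) are the integrality conditions of \cite{BMV,NV}. Part~(iii) is a special case of \cite[Lemma~3.1]{Xu}, and is much easier because the odd moments vanish in this case. The first paragraph of the proof of Lemma~\ref{lem:three} is the argument of \cite[Lemma~4.4]{NV}.

\subsection{Organization}
Section~\ref{sec:preliminaries} recalls the Gram--Schmidt process at a prime. Section~\ref{sec:lattice} introduces $\Lambda$ and restricts its summands of rank one. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Sections~\ref{sec:first} and~\ref{sec:second}.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Notations}
For a prime $p$, let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. When we work at $p$, divisibility, congruences and units refer to this ring. The square of a unit is $1$ modulo $4$ if $p=2$, and $1$ modulo $3$ if $p=3$. The \emph{norm} of $\bm v\in\R^n$ means $\ip{\bm v}{\bm v}$, and $\perp$ denotes an orthogonal direct sum.

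\subsection{Lattice theory}
By a \emph{$\Z_{(p)}$-lattice} we mean the $\Z_{(p)}$-span $L$ of linearly independent vectors in $\R^n$ whose inner products lie in $\Z_{(p)}$. Its determinant is that of the Gram matrix of a basis. A change of basis multiplies it by the square of a unit.

We call a nonzero $\bm v\in L$ a \emph{splitting vector} if its norm divides $\ip{\bm v}{\bm w}$ for all $\bm w\in L$. For example, a generator of an orthogonal summand of rank one is a splitting vector.

The next lemma is the usual Jordan splitting; see \cite[Chapter~15]{CS}.

\begin{lemma}\label{lem:split}
Let $L$ be a $\Z_{(p)}$-lattice. If $p$ is odd, then $L$ has an orthogonal basis. If $p=2$, then $L$ is an orthogonal sum of lattices of rank one and lattices of rank two, where each of the latter has determinant $4^eu$ with $e\geq0$ and $u\equiv-1\pmod4$.
\end{lemma}
\begin{proof}
Take a basis $\bm v_1,\bm v_2,\ldots$ of $L$, and let $p^e$ be the largest power of $p$ dividing all entries of its Gram matrix. If some basis vector has norm not divisible by $p^{e+1}$, let $L_0$ be its span. Otherwise we may assume that $p^{e+1}\nmid\ip{\bm v_1}{\bm v_2}$. For odd $p$, replacing $\bm v_1$ by $\bm v_1+\bm v_2$ returns us to the first case. For $p=2$, let $L_0$ be the span of $\bm v_1,\bm v_2$. Its Gram matrix is
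\[
2^e\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},
\qquad a,b,c\in\Z_{(2)},\quad 2\nmid b,
\]
and its determinant $4^e(4ac-b^2)$ has the stated form.

In each case the Gram matrix of $L_0$ is $p^e$ times a matrix invertible over $\Z_{(p)}$. As $p^e$ divides all inner products, the orthogonal projections of the other basis vectors onto $\R L_0$ lie in $L_0$. Subtracting these projections gives $L=L_0\perp L_1$, and we apply induction to $L_1$.
\end{proof}

\section{The lattice generated by a tight spherical \texorpdfstring{$5$}{5}-design}\label{sec:lattice}
For a positive integer $m$, put
\[
M=m(m+1),\qquad d=2m+1,\qquad n=d^2-2=4M-1,\qquad N=\frac{n(n+1)}2=2Mn.
\]
From now on we assume that $\R^n$ contains a tight spherical $5$-design. Multiply it by $\sqrt d$ and choose one vector from each antipodal pair. This gives a set $X$ of $N$ vectors with
\begin{equation}\label{eq:angles}
\ip{\bm x}{\bm x}=d,\qquad \ip{\bm x}{\bm y}=\pm1
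\qquad(\bm x,\bm y\in X,\ \bm x\ne\bm y).
\end{equation}
We fix $\bm x_0\in X$ and choose the signs of the other vectors so that $\ip{\bm x}{\bm x_0}=1$ for all $\bm x\neq\bm x_0$.

If $\bm\alpha\in\R^n$ has norm $t$, then the means of $\ip{\cdot}{\bm\alpha}^2$ and $\ip{\cdot}{\bm\alpha}^4$ on the unit sphere are $t/n$ and $3t^2/(n(n+2))$. The design property therefore gives
\begin{equation}\label{eq:moments}
\sum_{\bm x\in X}\ip{\bm x}{\bm\alpha}^2=2Md\ip{\bm\alpha}{\bm\alpha},
\qquad
\sum_{\bm x\in X}\ip{\bm x}{\bm\alpha}^4=6M\ip{\bm\alpha}{\bm\alpha}^2.
\end{equation}
Let $\Lambda$ be the $\Z$-span of $X$. It spans $\R^n$ by \eqref{eq:moments} and has integer inner products by \eqref{eq:angles}. So it is a lattice of rank $n$, and its Gram determinant $\det\Lambda$ is a positive integer. We write $\Lambda_{(p)}$ for its $\Z_{(p)}$-span.

\begin{lemma}\label{lem:moments}
Let $\bm v$ be a splitting vector of $\Lambda_{(p)}$, of norm $a$. Then, in $\Z_{(p)}$,
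\begin{enumerate}
\item[(i)] $a^2\mid 6M$;
\item[(ii)] $6a^2\mid M(3-da)$;
\item[(iii)] $12a^2\mid M(3-da)$ if $\ip{\bm v}{\bm x_0}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $k_{\bm x}=\ip{\bm x}{\bm v}/a$ lie in $\Z_{(p)}$. Put $S_j=\sum_{\bm x\in X}k_{\bm x}^j$. Taking $\bm\alpha=\bm v/a$ in \eqref{eq:moments} gives
\[
S_4=\frac{6M}{a^2},\qquad S_4-S_2=\frac{2M(3-da)}{a^2}.
\]
The first equation proves (i). For all integers $k$, and hence for all $k\in\Z_{(p)}$,
\[
12\mid k^4-k^2,\qquad 24\mid(k-1)k(k+1)(k+2)=k^4-k^2+2(k^3-k).
\]
Summing the first divisibility over the $k_{\bm x}$ proves (ii). The second proves (iii) in the same way, once we show that $S_1=S_3=0$ when $\ip{\bm v}{\bm x_0}=0$.

To see this, take $\bm\alpha=\bm v/a+\lambda\bm x_0$ in \eqref{eq:moments}. Both right sides are even polynomials in $\lambda$, so the coefficients of $\lambda$ give $\sum_{\bm x}k_{\bm x}^j\ip{\bm x}{\bm x_0}=0$ for $j=1,3$. These sums are $S_1$ and $S_3$, because $k_{\bm x_0}=0$ and $\ip{\bm x}{\bm x_0}=1$ for $\bm x\ne\bm x_0$.
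\end{proof}

\begin{lemma}\label{lem:odd}
If an odd prime $p$ divides $\det\Lambda$, then $p^2\mid6M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, $\Lambda_{(p)}$ has an orthogonal basis. One of its vectors has norm divisible by $p$, and Lemma~\ref{lem:moments}\,(i) applies to that vector.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:first}
\begin{lemma}\label{lem:two}
If $64\nmid M$, then $\det\Lambda=4^s\Delta$ for integers $s\geq0$ and $\Delta>0$ with $\Delta\equiv-d\pmod4$.
\end{lemma}
\begin{proof}
We work at $p=2$. Since $d$ is a unit, $\Lambda_{(2)}=\Z_{(2)}\bm x_0\perp K$, where $K$ has rank $n-1$ and is generated by the vectors $\bm x-\bm x_0/d$ with $\bm x\in X\setminus\{\bm x_0\}$. These vectors have norm $d-1/d=4M/d$, and their mutual inner products $\pm1-1/d$ are divisible by $2$. Hence every norm in $K$ is divisible by $4$.

Suppose that $K$ has an orthogonal summand of rank one, generated by a vector of norm $a$. Then $4\mid a$, so $3-da$ is a unit, and Lemma~\ref{lem:moments}\,(iii) gives $4a^2\mid M$. This contradicts $64\nmid M$.

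By Lemma~\ref{lem:split}, $K$ is therefore an orthogonal sum of $(n-1)/2=2M-1$ lattices of rank two, each with determinant of the form $4^eu$, $u\equiv-1\pmod4$. Multiplying determinants gives $\det\Lambda=4^s\Delta$ with
\[
\Delta\equiv(-1)^{2M-1}d=-d\pmod4.
\]
In particular $\Delta$ is a unit of $\Z_{(2)}$, so it is the odd part of the positive integer $\det\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that a design exists. As $m$ is even, $d\equiv1\pmod4$, and Lemma~\ref{lem:two} gives $\Delta\equiv3\pmod4$. So $\det\Lambda$ has a prime factor $p\equiv3\pmod4$, and $p^2\mid6M$ by Lemma~\ref{lem:odd}. If $p=3$, then $3\mid M$, which is impossible for $m\equiv1\pmod3$. If $p\geq7$, then $p^2\mid M$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}
When $3\mid m$, the prime factor found above may be $3$. We exclude this by computing $\det\Lambda$ modulo $9$.

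\subsection{A lemma on diagonal forms}
The following is an elementary case of Springer's theory of residue forms \cite{Springer}.

\begin{lemma}\label{lem:residue}
Let $q_0$ and $q_1$ be diagonal quadratic forms in $2l+1$ and $2k$ variables, whose coefficients are units of $\Z_{(3)}$. Suppose that $q_0(\bm y)+3q_1(\bm z)$ vanishes on a subspace $T\subseteq\Q^{2l+1}\oplus\Q^{2k}$ of dimension $k+l$. Then the product of the coefficients of $q_1$ is congruent to $(-1)^k$ modulo $3$.
\end{lemma}
\begin{proof}
The integer vectors in $T$ form a free abelian group $T_0$ of rank $k+l$, on which reduction modulo $3$ has kernel $3T_0$. So the reduction $\overline T$ of $T_0$ has dimension $k+l$ over $\F_3$.

Consider the projection $(\bm y,\bm z)\mapsto\bm y$ on $\overline T$. The form $q_0$ is nondegenerate modulo $3$ and vanishes on the image. The image thus lies in its own orthogonal complement and has dimension at most $l$. So the kernel has dimension at least $k$. An element of the kernel lifts to $(3\bm y,\bm z)\in T_0$ with $\bm y$ integral, and $9q_0(\bm y)+3q_1(\bm z)=0$ gives $3\mid q_1(\bm z)$.

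Hence $q_1$ vanishes on a $k$-dimensional subspace of $\F_3^{2k}$. Extend a basis of this subspace to a basis of $\F_3^{2k}$. The matrix of $q_1$ becomes
$\left(\begin{smallmatrix}\bm0&\bm A\\ \bm A^{\mathsf T}&\bm B\end{smallmatrix}\right)$
with blocks of order $k$, and its determinant is $(-1)^k(\det\bm A)^2$. The lemma follows because the only nonzero square in $\F_3$ is $1$.
\end{proof}

\subsection{The determinant modulo \texorpdfstring{$9$}{9}}
\begin{lemma}\label{lem:three}
If $3\mid M$, $9\nmid M$ and $3\mid\det\Lambda$, then $\det\Lambda\equiv-3d\pmod9$.
\end{lemma}
\begin{proof}
We work at $p=3$, where $d^2=4M+1\equiv1\pmod3$. By Lemma~\ref{lem:moments}\,(ii), the norm $a$ of a splitting vector satisfies $a^2\mid3-da$. Consequently
\begin{equation}\label{eq:nine}
3\mid a\quad\Longrightarrow\quad a\equiv3d\pmod9.
\end{equation}
Take an orthogonal basis $\bm v_1,\ldots,\bm v_n$ of $\Lambda_{(3)}$ with norms $a_1,\ldots,a_n$. We may assume that $3\mid a_1$, so that $a_1\equiv3d\pmod9$. If $3\mid a_j$ for some $j>1$, then $\bm v_1+\bm v_j$ has norm congruent to $6d$ modulo $9$, and all its inner products with $\Lambda_{(3)}$ are divisible by $3$. It is then a splitting vector violating \eqref{eq:nine}. So $a_2,\ldots,a_n$ are units, and it suffices to show that $a_2\cdots a_n\equiv-1\pmod3$.

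Write each $\bm x\in X$ as $\sum_i\xi_i(\bm x)\bm v_i$ with $\xi_i(\bm x)\in\Q$. For $\bm c\in\Q^X$, put
\begin{equation}\label{eq:graph}
w=\sum_{\bm x}c_{\bm x},\qquad
z_i=a_i\sum_{\bm x}c_{\bm x}\xi_i(\bm x)^2,\qquad
z_{ij}=\sum_{\bm x}c_{\bm x}\xi_i(\bm x)\xi_j(\bm x)\quad(i<j).
\end{equation}
We evaluate $\sum_{\bm x,\bm y\in X}c_{\bm x}c_{\bm y}\ip{\bm x}{\bm y}^2$ once from $\ip{\bm x}{\bm y}=\sum_ia_i\xi_i(\bm x)\xi_i(\bm y)$ and once from \eqref{eq:angles}. Subtracting the two results gives
\[
\sum_iz_i^2+\sum_{i<j}2a_ia_jz_{ij}^2-4M\sum_{\bm x}c_{\bm x}^2-w^2=0.
\]
Thus the left side, viewed as a diagonal form in $2N+1$ independent variables, vanishes on the $N$-dimensional subspace defined by \eqref{eq:graph}.

Its coefficients are units, except for the $n-1$ coefficients $2a_1a_j$ and the $N$ coefficients $-4M$, each of which is $3$ times a unit. Since $M$ is even, $4\mid N$ and $n-1\equiv2\pmod4$. So $N+n-1=2k$ with $k$ odd, and Lemma~\ref{lem:residue} with $l=N-k$ yields
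\[
\Bigl(-\frac{4M}3\Bigr)^{N}\Bigl(\frac{2a_1}3\Bigr)^{n-1}a_2\cdots a_n\equiv-1\pmod3.
\]
Both exponents are even, so $a_2\cdots a_n\equiv-1\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assume that a design exists. Here $d\equiv1\pmod{12}$, so Lemma~\ref{lem:two} gives $\det\Lambda=4^s\Delta$ with $\Delta\equiv3\pmod4$. By Lemma~\ref{lem:odd} and the hypothesis, each prime factor of $\Delta$ other than $3$ is congruent to $1$ modulo $12$. Hence $3\mid\Delta$, and Lemma~\ref{lem:three} gives $(\det\Lambda)/3\equiv-1\pmod3$. In particular $(\det\Lambda)/3$ is prime to $3$, so it is a product of $4^s$ and primes congruent to $1$ modulo $12$. Such a product is $1$ modulo $3$, a contradiction.
\end{proof}

\begin{remark}
The two congruences can be checked on the known designs. For $m=1$ and $m=2$ one has $\det\Lambda=4^3$ and $\det\Lambda=3\cdot4^{11}$, as follows from \cite[Lemma~4.5 and Theorem~4.6]{NV}. Lemma~\ref{lem:two} then reads $1\equiv-3$ and $3\equiv-5\pmod4$. For $m=2$, Lemma~\ref{lem:three} reads $3\cdot4^{11}\equiv-15\pmod9$.
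\end{remark}

\end{document}
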